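\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\Xc}{X^{\mathrm{can}}}
\newcommand{\Xo}{X^{\mathrm{osc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{The limits of regularized piecewise smooth systems on intersecting discontinuity sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which sliding motions arise on a transverse intersection of $m$ switching manifolds when each switch is regularized and the regularization is then removed. For $m=1$ the answer is Filippov's vector field. For $m=2$ we give the answer at every attracting intersection. All limits satisfy a differential inclusion whose right hand side is an explicit segment, joining the bilinear (canopy) sliding vector to a second, oscillatory sliding vector. This holds for arbitrary transition functions of arbitrary relative widths, and it is sharp: the velocities realized by smooth monotone regularizations are dense in the segment. We obtain a necessary and sufficient condition, in terms of the four adjacent vector fields, for sliding to be independent of the regularization. Without attractivity, we find the range of sliding velocities that limit cycles of the layer problem can produce. We then turn to nodally attracting intersections of higher codimension. For $m=3$ we prove that the layer problem never oscillates, whatever the monotone regularization functions, and that every limit slides with a canopy velocity. The reason is a contraction of area, with an estimate that is independent of the regularization. For every $m\ge4$ this fails, even when the canopy velocity is unique. Nodal attractivity therefore justifies multilinear sliding precisely up to codimension three.
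\end{abstract}

\section{Introduction}

A piecewise smooth (PWS) system is a differential equation whose right hand side is smooth on each of finitely many regions and jumps across their boundaries. Dry friction, relay control, power converters and gene regulation are all modelled in this way \cite{dB,PK,Utkin}.

If the two vector fields next to a single switching manifold point towards it, solutions cannot leave, and Filippov \cite{Fil} continues them by the convex combination that is tangent to the manifold. This rule can be derived. When the jump is replaced by a steep transition between the two fields, the solutions converge to Filippov's as the transition becomes sharp, and its shape plays no role \cite{Fil,ST}.

On the intersection $\Lambda$ of $m\ge2$ switching manifolds there are $2^m$ adjacent vector fields and only $m$ tangency conditions, so Filippov's rule gives a set of velocities. It is natural to ask which of them survive regularization. Smoothing each switch leads to a slow-fast system with an $m$-dimensional \emph{layer problem}, also called the hidden dynamics. Its equilibria give the multilinear sliding vectors of Alexander and Seidman \cite{AS}, which lie on Jeffrey's \emph{canopy} \cite{Jef}. For $m=2$, convergence to the canopy velocity is known when $\Lambda$ is nodally attracting \cite{AS,DG}. For other attracting intersections, Dieci and Elia \cite{DE} obtain it when the equilibrium is stable and the solution starts in its basin. Kaklamanos and Kristiansen \cite{KK} give criteria for the existence and type of the equilibria, and a sign condition under which local stability does not depend on the regularization functions.

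In general, however, the layer problem can have limit cycles, and its dynamics changes with the regularization \cite{AEG,BPS,GH15}. The limit is then an average over an invariant measure \cite{AV,MEV}, but this description does not say which averages occur. Guglielmi and Hairer \cite{GHlim} study when the limit is independent of the transition function. The conclusion of \cite{KK} asks for a classification of all regularization-independent cases and for a study of the sliding vectors generated by limit cycles. For $m\ge3$ the available results are partial \cite{DL,GH23}.

In this paper we first answer these questions for sliding in codimension two. At an attracting intersection we show that every limit of regularized solutions satisfies
\[
\dot x\in[\Xc(x),\Xo(x)],
\]
where $\Xc$ is the canopy velocity and $\Xo$ is obtained from the four vector fields by three convex combinations. No smaller closed set will do (Theorem~\ref{thm:two}). The two ends correspond to making one switch much sharper than the other. This gives a necessary and sufficient condition for independence of the regularization (Corollary~\ref{cor:indep}). For intersections that need not be attracting, we determine the range of velocities produced by limit cycles (Theorem~\ref{thm:cycles}).

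We then consider nodal attractivity, the standard hypothesis in higher codimension. For $m=3$ there may be several canopy velocities, and planar arguments are no longer available. We prove nevertheless that oscillations are impossible for all monotone regularizations, so that the canopy describes the limit (Theorem~\ref{thm:three}). For $m\ge4$ we show that it does not (Theorem~\ref{thm:four}).

Two observations drive the proofs. In codimension two, a fractional linear change of each switching variable makes the layer vector field linear up to a scalar factor, and the problem reduces to one about second moments. In codimension three, nodal attractivity provides an explicit norm in which area elements shrink. The use of area contraction to exclude recurrence goes back to Smith \cite{Smith} and to Li and Muldowney \cite{LM}. What we add is the norm, and its uniformity over all regularizations.

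Section~\ref{sec:prelim} contains the definitions and a constraint satisfied by all limits. Section~\ref{sec:normal} introduces the normal form in codimension two. We apply it to limit cycles in Section~\ref{sec:cycles} and to the PWS limit in Section~\ref{sec:two}. Sections~\ref{sec:three} and~\ref{sec:four} treat codimension three and higher, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

We use coordinates $\bx=(x,y)\in\mathcal U\subset\R^d\times\R^m$ in which the switching manifolds are $\Pi_i=\{y_i=0\}$. Their intersection is $\Lambda=\{y=0\}$, and we identify $(x,0)$ with $x$. For each $s\in\{-1,1\}^m$, a smooth vector field $X_s$ on $\mathcal U$ governs the orthant where all $s_iy_i>0$. A \emph{Filippov solution} is an absolutely continuous solution of
\[
\dot\bx\in\conv\{X_s(\bx): s_iy_i\ge0\text{ for all }i\}.
\]
For $u\in[-1,1]^m$ put
\[
X(\bx,u)=\sum_s X_s(\bx)\prod_{i=1}^m\frac{1+s_iu_i}{2},\qquad X((x,0),u)=\big(\alpha(x,u),F(x,u)\big).
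\]
Thus $\alpha$ is the part tangent to $\Lambda$ and $F$ is the normal part. Both are affine in each $u_i$.

\begin{definition}
The zeros of $F(x,\cdot)$ in $[-1,1]^m$ are the \emph{canopy points} at $x$, and $Z(x)$ denotes their set. The vectors $\alpha(x,u)$ with $u\in Z(x)$ are the \emph{canopy velocities}.
\end{definition}

The \emph{frozen system} at $x$ is the piecewise constant system in $\R^m$ with vector fields $F(x,s)$.

\begin{definition}\label{def:attr}
$\Lambda$ is \emph{attracting} at $x$ if there is $T_0$ such that every Filippov solution of the frozen system with $|y(0)|\le1$ vanishes for $t\ge T_0$. It is \emph{nodally attracting} at $x$ if $s_iF_i(x,s)<0$ for all $i$ and $s$.
\end{definition}

Nodal attractivity implies attractivity, since each nonzero $|y_i|$ then decreases at a definite rate. For $m=2$, the definition also covers attraction by sliding along only some of the half-planes and attraction by spiralling \cite{Dieci,DEL}.

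\begin{proposition}\label{prop:stay}
If $\Lambda$ is attracting at every point, then a Filippov solution that starts on $\Lambda$ remains on $\Lambda$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Lambda$. Close enough to $(x_0,0)$, a solution with $|y(t)|=r>0$ satisfies $|y(t+T_0r)|\le r/2$. Otherwise the rescalings $\tau\mapsto y(t+r\tau)/r$ of a sequence of counterexamples would accumulate on a frozen solution with $|y(0)|=1$ and $|y(T_0)|\ge1/2$. By iteration, the solution reaches $\Lambda$ within time $2T_0r$. If $y(t_0)=0$ and $y\ne0$ on $(t_0,t_1)$, we get a contradiction by letting $t\downarrow t_0$.
\end{proof}

\subsection{Regularization of the PWS system}

\begin{definition}\label{def:reg}
A \emph{regularization} is a sequence of systems
\begin{equation}\label{eq:reg}
\dot\bx=X\big(\bx,\phi^n(y)\big),\qquad \phi^n(y)=\big(\phi_1^n(y_1),\dots,\phi_m^n(y_m)\big),
\end{equation}
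where the $\phi_i^n:\R\to[-1,1]$ are continuous and converge to $\sgn$ uniformly outside every neighbourhood of $0$. It is \emph{monotone} if all $\phi_i^n$ are nondecreasing. A \emph{limit solution} is a uniform limit, on an interval $[0,T]$ and along a subsequence, of solutions $\bx^n$ of \eqref{eq:reg}.
\end{definition}

No relation between the widths of the different switches is assumed. Limit solutions exist locally by the Arzel\`a--Ascoli theorem, and they are Filippov solutions \cite[\S\S7--8]{Fil}. Our upper bounds hold in this generality, while our examples belong to the following familiar class.

\begin{definition}
A \emph{regularization function} is a smooth $\phi:\R\to(-1,1)$ with $\phi'>0$, such that $\phi(\sigma)\to\pm1$ and $\sigma\phi'(\sigma)\to0$ as $\sigma\to\pm\infty$. A regularization is \emph{standard} if $\phi_i^n(y_i)=\phi_i(y_i/\varepsilon_n)$, where $\varepsilon_n\to0$ and the $\phi_i$ are regularization functions.
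\end{definition}

For a standard regularization, the scaling $\hat y=y/\varepsilon$, $\tau=t/\varepsilon$ gives at $\varepsilon=0$ the layer problem
\begin{equation}\label{eq:layer}
\hat y'=F\big(x,\phi(\hat y)\big),\qquad x\text{ fixed}.
\end{equation}
A hyperbolic attracting equilibrium or periodic orbit of \eqref{eq:layer} persists for nearby $x$, and the time average of $\alpha$ over it defines a smooth local vector field on $\Lambda$. By the theorems of Tikhonov \cite{Tik} and of Pontryagin and Rodygin \cite{PR}, solutions whose initial value $\hat y(0)$ lies in the basin converge locally to integral curves of this field as $\varepsilon\to0$. We say that its value at $x$ is \emph{realized} by the regularization.

\subsection{Balanced measures}

A probability measure $\mu$ on $[-1,1]^m$ is \emph{balanced} at $x$ if
\begin{equation}\label{eq:bal}
\int h(u_i)F_i(x,u)\,d\mu(u)=0\qquad\text{for all $i$ and all continuous $h$.}
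\end{equation}
Filippov's tangency condition is the case $h=1$, and the balanced Dirac masses are the canopy points. Condition \eqref{eq:bal} is analogous to Aumann's notion of correlated equilibrium \cite{Aum}. The next result is a version of the Young measure description in \cite{AV}.

\begin{proposition}\label{prop:young}
Let $\bx^n$ converge to a limit solution contained in $\Lambda$, and put $u^n=\phi^n(y^n)$. Along a subsequence, the measures $dt\,\delta_{u^n(t)}$ converge weakly to a measure $dt\,\mu_t$. For almost every $t$, the measure $\mu_t$ is balanced at $x(t)$ and $\dot x(t)=\int\alpha(x(t),u)\,d\mu_t(u)$.
\end{proposition}

\begin{proof}
The limit exists by compactness and disintegration. The formula for $\dot x$ follows by passing to the limit in the integrated equation. For $t_1<t_2$ we have
\begin{equation}\label{eq:exact}
\int_{t_1}^{t_2}h(u_i^n)\,\dot y_i^n\,dt=\int_{y_i^n(t_1)}^{y_i^n(t_2)}h(\phi_i^n(\sigma))\,d\sigma\longrightarrow0,
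\end{equation}
while the left hand side tends to $\int_{t_1}^{t_2}\int h(u_i)F_i(x(t),u)\,d\mu_t\,dt$. It remains to let $h$ run through a countable dense set.
\end{proof}

The equality in \eqref{eq:exact} also shows that the distribution of $u$ along a periodic orbit of \eqref{eq:layer} is balanced.

\section{A normal form for the canopy in codimension two}\label{sec:normal}

In Sections~\ref{sec:normal}--\ref{sec:two} we take $m=2$ and suppress $x$. We write $(y,z)$ for the variables of the layer problem, $(\psi,\phi)$ for the regularization functions, $(u,v)\in S=[-1,1]^2$ for their values, and $F=(f,g)$.

Let $(u_*,v_*)$ be a zero of $F$ at which
\[
L=\begin{pmatrix}\partial_uf&\partial_vf\\ \partial_ug&\partial_vg\end{pmatrix}=\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix},\qquad D=\det L\ne0 .
\]
Up to a factor $2$, the diagonal entries $a_1,b_2$ are the quantities $s_1,s_2$ of \cite{KK}. Put
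\[
p=u-u_*,\quad q=v-v_*,\quad (e_1,e_2)^T=-L^{-1}\partial_u\partial_vF,\quad \ell_1=1-e_2p,\quad \ell_2=1-e_1q .
\]
Since $F$ is bilinear,
\begin{equation}\label{eq:nf}
F=L\begin{pmatrix}p\,\ell_2\\ q\,\ell_1\end{pmatrix}=\ell_1\ell_2\,L\begin{pmatrix}P\\ Q\end{pmatrix},\qquad P=\frac p{\ell_1},\quad Q=\frac q{\ell_2}.
\end{equation}
We use the second expression on the rectangle $W=\{(u,v)\in S:\ell_1>0,\ \ell_2>0\}$. There $P$ is an increasing function of $u$ alone and $Q$ is an increasing function of $v$ alone. If $(u_*,v_*)$ is interior to $S$, their ranges are intervals with endpoints $P_-<0<P_+$ and $Q_-<0<Q_+$, possibly infinite.

\begin{proposition}\label{prop:deg}
$F$ has at most one zero with $D>0$. If $F$ has degree one on a bounded open set $\Omega$, then it has exactly one zero in $\Omega$, and $D>0$ there.
\end{proposition}

\begin{proof}
By \eqref{eq:nf}, a bilinear map with a nondegenerate zero has at most one further zero. It lies at $\ell_1=\ell_2=0$, where the Jacobian determinant is $-D$. This proves the first claim. It also shows that a bilinear map with a zero of negative determinant in $\Omega$ has degree at most $0$ on $\Omega$.

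The Jacobian determinant of $F$ is an affine function, and it is not identically zero because the degree is one. If it were nonpositive at a zero $w_0\in\Omega$, it would be negative at points $w$ arbitrarily near $w_0$. Then $F-F(w)$ would have degree one and also degree at most zero.
\end{proof}

From now on $(u_*,v_*)$ is interior to $S$ and $D>0$. Let $\Xc=\alpha(u_*,v_*)$ and
\begin{equation}\label{eq:V}
\Theta=(e_1\partial_u\alpha+e_2\partial_v\alpha+\partial_u\partial_v\alpha)(u_*,v_*),\qquad V(\theta)=\Xc+\frac{\theta}{1+e_1e_2\theta}\,\Theta .
\end{equation}
For a probability measure $\mu$ with compact support in $W$, write
\[
\av h=\frac{\int h\,\ell_1\ell_2\,d\mu}{\int\ell_1\ell_2\,d\mu},\qquad \theta=\av{PQ}.
\]

\begin{proposition}\label{prop:mom}
If $\int F\,d\mu=0$, then $\av P=\av Q=0$, $1+e_1e_2\theta>0$ and $\int\alpha\,d\mu=V(\theta)$. If $\mu$ is balanced, then also
\begin{equation}\label{eq:mom}
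a_1\av{P^2}+a_2\theta=0,\qquad b_1\theta+b_2\av{Q^2}=0 .
\end{equation}
In that case $a_1b_2\ge0$ implies $\theta=0$, and $a_1b_2>0$ implies that $\mu$ is the Dirac mass at $(u_*,v_*)$.
\end{proposition}

\begin{proof}
Let $c=\int pq\,d\mu$. By \eqref{eq:nf}, $\int p\ell_2\,d\mu=\int q\ell_1\,d\mu=0$. This says that $\av P=\av Q=0$, and also that $\int p\,d\mu=e_1c$ and $\int q\,d\mu=e_2c$. Hence
\[
\int\alpha\,d\mu=\Xc+c\,\Theta,\qquad 0<\int\ell_1\ell_2\,d\mu=1-e_1e_2c .
\]
So $\theta=c/(1-e_1e_2c)$, and the first assertions follow. Testing \eqref{eq:bal} with $P(u)$ and $Q(v)$ gives \eqref{eq:mom}. These two equations imply
\[
a_1b_2\big(\av{P^2}\av{Q^2}-\theta^2\big)+D\theta^2=0 .
\]
The bracket is nonnegative by the Cauchy--Schwarz inequality, so $a_1b_2\ge0$ forces $\theta=0$. If $a_1b_2>0$, then \eqref{eq:mom} gives $\av{P^2}=\av{Q^2}=0$.
\end{proof}

It remains to consider $a_1b_2<0$. Then $a_2b_1<a_1b_2<0$. After interchanging the two switches and reversing the sign of $z$ if necessary, we may and do assume that
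\begin{equation}\label{eq:signs}
a_1>0>b_2,\qquad a_2<0<b_1 .
\end{equation}
The numbers $a=-a_1/a_2$ and $b=-b_2/b_1$ are positive and $ab<1$. Equations \eqref{eq:nf} and \eqref{eq:mom} become
\begin{equation}\label{eq:flex}
f=|a_2|\ell_1\ell_2\,(aP-Q),\qquad g=b_1\ell_1\ell_2\,(P-bQ),\qquad \theta=a\av{P^2}=b\av{Q^2}.
\end{equation}
We set
\begin{equation}\label{eq:tmax}
\theta_{\max}=\min\big\{a|P_-P_+|,\ b|Q_-Q_+|,\ P_+|Q_-|,\ |P_-|Q_+\big\}\in(0,\infty].
\end{equation}

\section{Sliding along limit cycles of the layer problem}\label{sec:cycles}

No attractivity is assumed in this section.

\begin{theorem}\label{thm:cycles}
Let $m=2$. The layer problem at $x$ can have a periodic orbit only if there is an interior canopy point with $D>0$. Suppose that there is one.
\begin{itemize}
\item[(a)] If $a_1b_2>0$, there is no periodic orbit for any choice of regularization functions.
\item[(b)] If $a_1b_2<0$, the average of $\alpha$ over any periodic orbit, for any regularization functions, equals $V(\theta)$ with $0<\theta<\theta_{\max}$. The values of $\theta$ given by hyperbolic attracting periodic orbits are dense in $(0,\theta_{\max})$.
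\end{itemize}
\end{theorem}

The orbits in (b) are obtained by letting $\psi$ approach a step function.

\begin{proposition}\label{prop:relay}
Assume \eqref{eq:signs}. Let $-1\le u_1<u_*<u_2\le1$, with $\ell_1>0$ at $u_1$ and $u_2$, and suppose that $P_i=P(u_i)$ satisfy
\begin{equation}\label{eq:adm}
Q_-<aP_1,\qquad aP_2<Q_+,\qquad a|P_1P_2|<b|Q_-Q_+| .
\end{equation}
Let $\phi$ and $\psi_\rho$ be regularization functions such that, as $\rho\to0$, $\psi_\rho\to u_1$ in $C^1_{\rm loc}(-\infty,0)$ and $\psi_\rho\to u_2$ in $C^1_{\rm loc}(0,\infty)$. Then for small $\rho$ the layer problem has a hyperbolic attracting periodic orbit in $W$, and its value of $\theta$ tends to $a|P_1P_2|$.
\end{proposition}

\begin{proof}
\emph{The limiting system.} Divide the layer problem by $b_1\ell_1\ell_2$ and let $\nu=|a_2|/b_1$. For $\rho=0$ we obtain
\begin{equation}\label{eq:relay}
y'=\nu(aP-Q),\qquad z'=P-bQ,
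\end{equation}
where $P=P_1$ for $y<0$, $P=P_2$ for $y>0$, and $Q$ is an increasing function of $z$. Let $(z_-,z_+)$ be the interval on which $\ell_2>0$ and $P_1<bQ<P_2$. By \eqref{eq:adm} and $ab<1$, it contains points $z_l<z_r$ with $Q(z_l)=aP_1$ and $Q(z_r)=aP_2$. On this interval the functions
\[
k_1=\frac{Q-aP_1}{bQ-P_1},\qquad k_2=\frac{Q-aP_2}{P_2-bQ}
\]
are increasing, and they vanish at $z_l$ and $z_r$, respectively. For $y>0$ the variable $z$ increases and $dy/dz=-\nu k_2$. For $y<0$ it decreases and $dy/dz=\nu k_1$.

We have $\int^{z_+}k_2\,dz=+\infty$. This is clear if $z_+=\infty$, and otherwise $k_2$ has a nonintegrable pole at $z_+$. Likewise $\int_{z_-}k_1\,dz=-\infty$. Hence the orbit through $(0,z_0)$, with $z_0\in(z_-,z_l]$, returns to $y=0$ first at some $z_1>z_r$ and then at some $z_2=\mathcal R(z_0)<z_l$, where
\begin{equation}\label{eq:return}
\int_{z_0}^{z_1}k_2\,dz=0,\qquad \int_{z_2}^{z_1}k_1\,dz=0,\qquad \mathcal R'(z_0)=\frac{k_2(z_0)\,k_1(z_1)}{k_2(z_1)\,k_1(z_2)} .
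\end{equation}

\emph{The multiplier.} Regard $k_1,k_2$ as functions of $Q$. For $P_1/b<Q_0<aP_1$ and $aP_2<Q_1<P_2/b$, put
\[
M(Q_0,Q_1)=\frac{k_2(Q_0)\,k_1(Q_1)}{k_2(Q_1)\,k_1(Q_0)}>0 .
\]
We claim that
\begin{equation}\label{eq:M}
M(Q_0,Q_1)<1\iff a|P_1P_2|<b|Q_0Q_1| .
\end{equation}
Indeed, $k_2/k_1=A/B$ with $A=(Q-aP_2)(bQ-P_1)$ and $B=(Q-aP_1)(P_2-bQ)$. Here $A(Q_1)B(Q_0)<0$. Using $A+B=(1-ab)(P_2-P_1)Q$, we find
\[
A(Q_0)B(Q_1)-A(Q_1)B(Q_0)=(1-ab)(P_2-P_1)(Q_1-Q_0)\big(b|Q_0Q_1|-a|P_1P_2|\big),
\]
which proves \eqref{eq:M}.

\emph{A fixed point.} We know that $\mathcal R(z_l)<z_l$, and we show that $\mathcal R(z_0)>z_0$ for $z_0$ near $z_-$. If $z_-$ is finite, then $k_2$ is bounded near $z_-$, so $z_1$ stays away from $z_+$. If $z_+$ is finite, then $k_1$ is bounded near $z_+$. In either case $\int_{z_l}^{z_1}k_1\,dz$ is bounded, so $z_2$ stays away from $z_-$, as required.

If $z_\pm=\pm\infty$, then $z_1\to\infty$ and $z_2\to-\infty$ as $z_0\to-\infty$. The derivative $\mathcal R'(z_0)$ tends to $0$ if $bQ_-=P_1$ or $bQ_+=P_2$, and to $M(Q_-,Q_+)$ otherwise. The latter is less than one by \eqref{eq:adm} and \eqref{eq:M}. Hence $\mathcal R(z_0)-z_0\to+\infty$.

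Thus $\mathcal R$ has a fixed point $z_0$. The distribution of $(u,v)$ along the corresponding closed orbit, in the original time, is balanced by the equality in \eqref{eq:exact}. Put $Q_i=Q(z_i)$. On the orbit $(P-P_1)(P_2-P)=0$, while $(Q-Q_0)(Q_1-Q)>0$ except at two points. Averaging and using \eqref{eq:flex} gives
\[
a|P_1P_2|=a\av{P^2}=\theta=b\av{Q^2}<b|Q_0Q_1| .
\]
By \eqref{eq:return} and \eqref{eq:M}, $0<\mathcal R'(z_0)<1$.

\emph{Smoothing.} Near the two crossing points, $aP-Q\ne0$ for all $P$ in a neighbourhood of $[P_1,P_2]$. So for small $\rho$ we may use $y$ as the independent variable there. The function $dz/dy$ and its $z$-derivative are uniformly bounded and converge for $y\ne0$ as $\rho\to0$. By dominated convergence and Gronwall's inequality, the transition maps across $y=0$ converge in $C^1$. Along the rest of the orbit the vector fields converge in $C^1$. The return maps therefore converge to $\mathcal R$ in $C^1$ near $z_0$, and the hyperbolic fixed point persists. The distributions of $(u,v)$ along the orbits converge weakly, so $\theta\to a|P_1P_2|$.
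\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The map $(\psi,\phi)$ takes a periodic orbit to a periodic orbit $\Gamma$ of the field $(\psi'f,\phi'g)$ in the open square. Positive factors do not affect the degree, so $F$ has degree one inside $\Gamma$. By Proposition~\ref{prop:deg}, $\Gamma$ encloses exactly one zero, and $D>0$ there.

Let $a_1b_2\neq0$. We claim that $\Gamma\subset W$. On the line $\ell_1=0$ we have $f=a_1p\ell_2$, which vanishes only at the other zero of $F$, if that exists. So if $\Gamma$ met this line, it would do so transversally, and some segment of the line would lie inside $\Gamma$ with both ends on $\Gamma$. The crossing directions at the two ends are opposite. Thus $f$ would vanish on the segment, and $\Gamma$ would enclose a second zero. The same argument applies to $\ell_2=0$. Since $\Gamma$ surrounds $(u_*,v_*)$, the claim follows.

Part (a) is now contained in Proposition~\ref{prop:mom}. In case (b), \eqref{eq:flex} gives $\theta>0$. The four products
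\[
(P_+-P)(P-P_-),\quad (Q_+-Q)(Q-Q_-),\quad (P_+-P)(Q-Q_-),\quad (P-P_-)(Q_+-Q)
\]
are positive on $\Gamma$. Averaging those that are finite gives $\theta<\theta_{\max}$.

Conversely, let $0<\theta<\theta_{\max}$. Since $b<1/a$,
\[
\theta<a\,\min\{P_+,Q_+/a\}\,\min\{|P_-|,|Q_-|/a\}.
\]
We can therefore choose $-1<u_1<u_*<u_2<1$ satisfying \eqref{eq:adm} and $a|P_1P_2|=\theta$. Take any regularization function $\psi$, put $\kappa=(u_2-u_1)/2$, and choose $y_0$ with $(1-\kappa)\psi(y_0)=(u_1+u_2)/2$. Then Proposition~\ref{prop:relay} applies to
\[
\psi_\rho(y)=\kappa\,\psi(y/\rho)+(1-\kappa)\,\psi(y_0+\rho y).\qedhere
\]
\end{proof}

\section{The PWS limit at an attracting intersection of codimension two}\label{sec:two}

Limit solutions need not come from periodic orbits of a fixed layer problem. We therefore work with all balanced measures. The first step is to see what attractivity says about the normal form. Uniqueness of the canopy point is known \cite{Dieci,DE,DEL}, and we include a short proof.

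\begin{proposition}\label{prop:attr}
Let $m=2$ and let $\Lambda$ be attracting at $x$.
\begin{itemize}
\item[(i)] There is exactly one canopy point. It is interior to $S$ and has $D>0$.
\item[(ii)] Every balanced measure has compact support in $W$.
\item[(iii)] Under \eqref{eq:signs}, $\ell_1>0$ on $S$, and for each $u\in[-1,1]$ the function $f(u,\cdot)$ has exactly one zero $v\in(-1,1)$. These zeros lie in $W$. Moreover, \eqref{eq:adm} holds with $(P_1,P_2)=(P_-,P_+)$, and $\theta_{\max}=a|P_-P_+|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) At no point $w\in\partial S$ does $F(w)$ belong to the outer normal cone of $S$, which includes $0$. Otherwise the frozen system would have a Filippov solution with constant velocity $F(w)$, in a quadrant or on a half-axis, that never reaches the origin. Let $\pi$ be the nearest point projection onto $S$. It follows that $w\mapsto w-\pi(w+F(w))$ has no zero on $\partial S$. Multiplying $\pi$ by a parameter in $[0,1]$ shows that this map has degree one. Its zeros are those of $F$, and near them it equals $-F$. So $F$ has degree one, and Proposition~\ref{prop:deg} applies.

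(ii) The condition on the normal cone gives $qg<0$ at every zero of $f$ on the horizontal edges $v=\pm1$. By \eqref{eq:nf}, $a_1g-b_1f=Dq\ell_1$. Hence
\begin{equation}\label{eq:edge}
\sgn\ell_1=-\sgn a_1\quad\text{at every zero of $f$ on a horizontal edge.}
\end{equation}

Suppose that $\ell_1$ vanishes on a line $p=p_0$ meeting $S$. Then $\ell_2>0$ on $S$, because the canopy point is unique. On that line $F=p_0\ell_2\,(a_1,b_1)$. If $a_1=0$, then $f=0$ on the line and $g$ has the same sign at both ends, contrary to $qg<0$. So $a_1\ne0$. On the line $p=0$ we have $f=a_2q$. Therefore, on one of the horizontal edges, $a_1p_0f$ is nonpositive at $p=0$ and positive at $p=p_0$. This edge contains a zero of $f$ with $\ell_1>0$, and \eqref{eq:edge} gives $a_1<0$.

By \eqref{eq:edge} again, $f$ has no zero on the horizontal edges where $\ell_1\le0$. So it has the sign of $a_1p_0$ on both of these pieces. Being affine in $v$, it has that sign on all of $S\cap\{\ell_1\le0\}$, and hence on $S\cap\{\ell_1<\eta\}$ for some $\eta>0$. Testing \eqref{eq:bal} with $h=\max\{\eta-\ell_1,0\}$ shows that a balanced measure does not charge this set. The same argument applies to $\ell_2$.

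(iii) We have just seen that $\ell_1$ can vanish on $S$ only if $a_1<0$. So $\ell_1>0$ on $S$, and by \eqref{eq:edge} $f$ has no zero on the horizontal edges. Since $f=a_2q$ at $p=0$, its signs on these edges are opposite. This gives the zeros. At a zero $\ell_2\ne0$, since $\ell_2=0$ would give $f=a_2q\ell_1\ne0$. By continuity $\ell_2>0$ there. The zeros therefore satisfy $Q=aP$, and
\begin{equation}\label{eq:two}
Q_-<aP_-,\qquad aP_+<Q_+ .
\end{equation}

If $bQ_+\ge P_+$ or $bQ_-\le P_-$, then \eqref{eq:two} implies $a|P_-P_+|<b|Q_-Q_+|$. Otherwise $W=S$. The frozen system then has the same orbits as \eqref{eq:relay} with $P=P_\pm$ for $\pm y>0$ and $Q=Q_\pm$ for $\pm z>0$. These orbits spiral around the origin, and by \eqref{eq:return} the return map is linear with slope $M(Q_-,Q_+)$. Attractivity forces this slope to be less than one, and \eqref{eq:M} gives the same inequality. Together with \eqref{eq:two}, it identifies the minimum in \eqref{eq:tmax}.
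\end{proof}

\subsection{The oscillatory sliding vector}

\begin{definition}\label{def:osc}
Let $\Lambda$ be attracting at $x$. If $a_1b_2\ge0$, put $\Xo(x)=\Xc(x)$. If $a_1>0>b_2$, let $Y_\pm$ be the convex combination of $X_{(\pm1,1)}$ and $X_{(\pm1,-1)}$ that is tangent to $\Pi_1$, and let $\Xo(x)$ be the convex combination of $Y_+$ and $Y_-$ that is tangent to $\Lambda$. If $b_2>0>a_1$, interchange the roles of the two switches.
\end{definition}

Note that $Y_\pm$ is not a Filippov sliding vector: it combines two fields separated by $\Pi_2$, but is made tangent to $\Pi_1$. By Proposition~\ref{prop:attr}(iii), $Y_\pm$ is the value of $X$ at the zero of $f$ on the edge $u=\pm1$. By \eqref{eq:flex}, $g$ has opposite signs at these two points. So $\Xo$ is well defined.

\begin{theorem}\label{thm:two}
Let $m=2$ and let $\Lambda$ be attracting at every point.
\begin{itemize}
\item[(a)] For every regularization, monotone or not, each limit solution that starts on $\Lambda$ stays on $\Lambda$ and satisfies
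\begin{equation}\label{eq:incl}
\dot x\in[\Xc(x),\Xo(x)]\qquad\text{almost everywhere.}
\end{equation}
\item[(b)] At each $x$ with $a_1b_2<0$, the velocities realized by standard regularizations form a dense subset of $[\Xc(x),\Xo(x)]$.
\item[(c)] Let $a_1>0>b_2$ at $x$, and let $\psi,\phi$ be any regularization functions. The pair $\psi(\cdot/\rho),\phi$ realizes $\Xc(x)$ for large $\rho$. For small $\rho$ it realizes a velocity that tends to $\Xo(x)$ as $\rho\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Propositions~\ref{prop:stay} and~\ref{prop:young}, it suffices to show that $\int\alpha\,d\mu$ lies in the segment whenever $\mu$ is balanced. By Propositions~\ref{prop:mom} and~\ref{prop:attr}(ii), this integral is $V(\theta)$, and it equals $\Xc$ if $a_1b_2\ge0$.

Otherwise assume \eqref{eq:signs}. Averaging $(P_+-P)(P-P_-)\ge0$ gives
\[
0\le\theta=a\av{P^2}\le a|P_-P_+|=\theta_{\max}.
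\]
The vector $\Xo$ is the mean of $\alpha$ for a measure with $\int F\,d\mu=0$, carried by the two points $(P,Q)=(P_\pm,aP_\pm)$. For this measure $\av{PQ}=a\av{P^2}=\theta_{\max}$. By Proposition~\ref{prop:mom}, $\Xo=V(\theta_{\max})$ and $1+e_1e_2\theta_{\max}>0$. Hence $V$ maps $[0,\theta_{\max}]$ continuously onto $[\Xc,\Xo]$.

(b) This now follows from Theorem~\ref{thm:cycles}(b).

(c) At the equilibrium, the linearization of the layer problem has positive determinant and trace $a_1\psi'/\rho+b_2\phi'$, where $\psi',\phi'>0$ do not depend on $\rho$. The trace is negative for large $\rho$. For small $\rho$, apply Proposition~\ref{prop:relay} with $u_1=-1$ and $u_2=1$, as Proposition~\ref{prop:attr}(iii) allows.
\end{proof}

\subsection{Independence of the regularization}

\begin{corollary}\label{cor:indep}
Let $m=2$ and let $\Lambda$ be attracting at every point. The following are equivalent.
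\begin{itemize}
\item[(i)] For each $x_0\in\Lambda$, all limit solutions starting at $x_0$ coincide, for all regularizations.
\item[(ii)] At each $x\in\Lambda$, either $a_1b_2\ge0$ or the four vectors $X_s(x,0)$ are affinely dependent.
\end{itemize}
When they hold, the limit solutions are the integral curves of $\Xc$.
\end{corollary}

\begin{proof}
Since $L$ is invertible, the four vectors are affinely dependent exactly when $\partial_u\partial_vX$ lies in the span of $\partial_uX$ and $\partial_vX$. By \eqref{eq:V}, this means $\Theta=0$. So (ii) says that $\Xo=\Xc$ everywhere. In that case \eqref{eq:incl} is an ordinary differential equation, and it is smooth because $D>0$. If $\Xo(x_0)\ne\Xc(x_0)$, then Theorem~\ref{thm:two}(c) gives two limit solutions with different initial velocities at $x_0$.
\end{proof}

\begin{remark}
Nodal attractivity gives $a_1,b_2<0$, so the corollary contains the convergence result of \cite{AS}. For a contrasting example, take $F=(au-v,\,u-bv)$ and $\alpha=uv$, with $0<a<b<1$. This is an attracting spiral. Filippov's convention allows every $\dot x\in[-1,1]$, the canopy gives $\dot x=0$, and the range of the regularized limits is $[0,a]$.
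\end{remark}

\section{Nodally attracting intersections of codimension three}\label{sec:three}

For $m=3$, nodal attractivity no longer makes the canopy point unique. For example, let $1/2<\kappa<1$ and
\[
2F_i=(1-u_i)\prod_{j\ne i}(1+\kappa u_j)-(1+u_i)\prod_{j\ne i}(1-\kappa u_j).
\]
This map has three zeros on the diagonal. The canopy still governs the limit.

\begin{theorem}\label{thm:three}
Let $m=3$ and let $\Lambda$ be nodally attracting at every point. Then each $Z(x)$ is finite and nonempty, and the following hold.
\begin{itemize}
\item[(a)] For a monotone regularization, let $\bx^n$ converge to a limit solution that starts on $\Lambda$. Then $\dot y^n\to0$ in $L^2(0,T)$, and $\dot x\in\conv\alpha(x,Z(x))$ almost everywhere.
\item[(b)] For any regularization functions, every forward orbit of the layer problem converges to an equilibrium. An equilibrium is a hyperbolic sink if $\det D_uF<0$, and a hyperbolic saddle with one unstable direction if $\det D_uF>0$.
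\item[(c)] For a standard regularization, every limit solution that starts on $\Lambda$ satisfies $\dot x\in\alpha(x,Z(x))$ almost everywhere.
\end{itemize}
\end{theorem}

In particular, if each $Z(x)$ is a single nondegenerate zero, then the limit is unique and is the same for all monotone regularizations.

\subsection{Contraction of area}

Let $x$ range over a compact subset of $\Lambda$. Constants $C,c>0$ below may depend on this set and on $F$, but not on the regularization.

Choose $r>1$ so close to $1$ that $s_iF_i(x,rs)<0$ for all $i,s$ and $x$. Put $\xi_i=\artanh(u_i/r)$, which is bounded for $|u_i|\le1$. Interpolation at the vertices of $[-r,r]^3$ gives
\[
F(x,u)=\frac{G(\xi)}{8\prod_i\cosh\xi_i},\qquad G_i=-\sum_s s_i\,c_{i,s},\qquad c_{i,s}=e^{s\cdot\xi}\,|F_i(x,rs)| .
\]
The $c_{i,s}$ lie between two positive constants. Let $R_i=\sum_sc_{i,s}$, and write $\partial_j=\partial/\partial\xi_j$. Then
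\begin{equation}\label{eq:GR}
\partial_jc_{i,s}=s_jc_{i,s},\qquad \partial_jG_j=-R_j,\qquad \partial_jR_j=-G_j,\qquad |G_j|\le R_j .
\end{equation}

Let $\phi_i:\R\to[-1,1]$ be smooth and nondecreasing. Regard $\xi_j$ as a function of $y_j$ through $u_j=\phi_j(y_j)$, and put $d_j=d\xi_j/dy_j\ge0$. The system $y'=G(\xi(y))$ is a time change of the layer problem. Its flow $\Phi_t$ is complete because $G$ is bounded.

\begin{proposition}\label{prop:area}
Let $w=\eta_1\times\eta_2$, where $\eta_1,\eta_2$ solve the variational equation along an orbit of $\Phi_t$. Then
\[
N=|w\cdot G|+\sum_{i}R_i|w_i|\qquad\text{satisfies}\qquad N'\le-c\sum_jd_j\sum_{i\ne j}|w_i|
\]
almost everywhere.
\end{proposition}

\begin{proof}
The Jacobian has entries $J_{ij}=d_j\partial_jG_i$, and $w'=(\operatorname{tr}J)w-J^Tw$. Also $\xi_j'=d_jG_j$. So the time derivative of a function of $(\xi,w)$ is $\sum_jd_j\mathcal D_j$, where by \eqref{eq:GR}
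\[
\mathcal D_j\xi_j=G_j,\qquad \mathcal D_jw_j=-\sum_{i\ne j}w_i\,\partial_jG_i,\qquad \mathcal D_j\xi_i=0,\quad \mathcal D_jw_i=-R_jw_i\quad(i\ne j).
\]
Put $h=w\cdot G$. Using \eqref{eq:GR} and $G_jw_j=h-\sum_{i\ne j}G_iw_i$, we obtain
\begin{align*}
\mathcal D_jh&=-R_jh,\\
\mathcal D_j(R_iw_i)&=-A_{ij}w_i\qquad(i\ne j),\\
\mathcal D_j(R_jw_j)&=-G_jh+\sum_{i\ne j}B_{ij}w_i .
\end{align*}
Here, with sums over $s,s'\in\{-1,1\}^3$,
\begin{align*}
A_{ij}&=R_iR_j-G_j\partial_jR_i=\sum_{s,s'}(1+s_js_j')\,c_{i,s}c_{j,s'},\\
B_{ij}&=G_iG_j-R_j\partial_jG_i=\sum_{s,s'}s_is_j\,(1+s_js_j')\,c_{i,s}c_{j,s'} .
\end{align*}
The terms of $A_{ij}$ are nonnegative, and $B_{ij}$ has the same terms multiplied by $s_is_j$. Since $i\ne j$, both signs occur among the nonzero terms. Hence $A_{ij}-|B_{ij}|\ge c$. Almost everywhere,
\[
N'\le\sum_jd_j\Big((|G_j|-R_j)\,|h|-\sum_{i\ne j}\big(A_{ij}-|B_{ij}|\big)|w_i|\Big),
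\]
and the result follows from $|G_j|\le R_j$.
\end{proof}

The rates $d_j$ can be arbitrarily large or small. They drop out of the following consequence, which we obtain by the usual method of transporting a spanning surface with the flow \cite{LM,Smith}.

\begin{proposition}\label{prop:loop}
Let $\phi_i:\R\to[-1,1]$ be continuous and nondecreasing, and put $E(y)=F(x,\phi(y))$. Every closed Lipschitz curve $\gamma$ in $\R^3$ satisfies
\begin{equation}\label{eq:loop}
\Big|\oint E\cdot\dot\gamma\Big|\le C\oint|E\times\dot\gamma| ,
\end{equation}
with $C$ independent of $\phi$ and $\gamma$.
\end{proposition}

\begin{proof}
By mollification we may assume that $\phi$ is smooth. Let $\omega=E\cdot dy$, and let $\mathbf e_j$ be the coordinate vectors. We have $\operatorname{curl}E=\sum_j\phi_j'\,\mathbf e_j\times\partial_{u_j}F$ and $0\le\phi_j'\le rd_j$. The $j$-th term is orthogonal to $\mathbf e_j$, so
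\[
|\operatorname{curl}E\cdot w|\le C\sum_jd_j\sum_{i\ne j}|w_i| .
\]
Since $0\le N\le C|w|$, integrating Proposition~\ref{prop:area} gives
\begin{equation}\label{eq:int}
\int_0^\infty\big|(\Phi_t^*d\omega)(\eta_1,\eta_2)\big|\,dt\le C\,|\eta_1\times\eta_2|
\end{equation}
for any two vectors $\eta_1,\eta_2$ at any point.

Put $I(t)=\oint_\gamma\Phi_t^*\omega$. Cartan's formula gives $I'(t)=\oint(\Phi_t^*d\omega)(G,\dot\gamma)$, and therefore
\[
\int_0^\infty|I'|\,dt\le C\oint|G\times\dot\gamma|\le C\oint|E\times\dot\gamma| .
\]
By Stokes' theorem, $I(t)$ is the integral of $\Phi_t^*d\omega$ over a fixed cone spanning $\gamma$. So \eqref{eq:int} also gives $\int_0^\infty|I|\,dt<\infty$. Hence $I(t)\to0$ and $|I(0)|\le\int_0^\infty|I'|\,dt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

For fixed $u_3\in[-1,1]$, the pair $(F_1,F_2)$ defines a nodally attracting planar system. By Proposition~\ref{prop:attr}(i) it has a unique zero, which is nondegenerate and hence analytic in $u_3$. Along this curve $F_3$ is an analytic function on $[-1,1]$ with opposite signs at the ends. So $Z(x)$ is finite and nonempty.

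\medskip\noindent\emph{Proof of (a).}
By Proposition~\ref{prop:stay}, $y^n\to0$ uniformly. Divide $[0,T]$ into intervals of length $\delta$. On one of them, starting at $t_0$, put $E=F(x(t_0),\phi^n(\cdot))$. Then $\dot y^n=E(y^n)+\Delta$ with $|\Delta|\le C\delta+o(1)$ as $n\to\infty$. Close this piece of $y^n$ with a straight segment, whose length is $o(1)$. Since $|E\times\dot y^n|\le|E||\Delta|$, inequality \eqref{eq:loop} gives
\[
\int|E|^2\,dt\le C\int|E||\Delta|\,dt+o(1).
\]
By Young's inequality, $\int|\dot y^n|^2dt\le C\delta^3+o(1)$ on the interval. Summing, we get
\[
\limsup_{n\to\infty}\int_0^T|\dot y^n|^2\,dt\le CT\delta^2
\]
for arbitrarily small $\delta$. So $\dot y^n\to0$ in $L^2$. The measures of Proposition~\ref{prop:young} therefore satisfy $\int|F(x(t),u)|^2d\mu_t=0$ for almost every $t$. That is, $\mu_t$ is carried by $Z(x(t))$.

\medskip\noindent\emph{Proof of (b).}
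There is $\beta$ such that $|\hat y_i|$ decreases at a definite rate whenever $|\hat y_i|\ge\beta$. So forward orbits are bounded. Applying \eqref{eq:loop} to an orbit segment, closed by a straight segment, gives $\int_0^\infty|E|^2d\tau<\infty$. As $E$ is uniformly continuous along the orbit, it tends to zero. There are finitely many equilibria, so the orbit converges to one of them.

At an equilibrium all $d_j$ are positive constants and $N$ is a fixed norm. Proposition~\ref{prop:area} then shows that $w$ decays exponentially. Thus $\operatorname{Re}(\lambda_i+\lambda_j)<0$ for each pair of eigenvalues of the linearization. At most one eigenvalue can have nonnegative real part, and if one does, it is real. The sign of the determinant, which is that of $\det D_uF$, now decides the type.

\medskip\noindent\emph{Proof of (c).}
By (a), we need only show that almost every $\mu_t$ is a Dirac mass. In other words, we must exclude rapid switching between canopy points. For suitable $\beta$, the inward pointing used in (b) puts $\hat y^n=y^n/\varepsilon_n$ in the box $[-\beta,\beta]^3$ after a time $o(1)$ and keeps it there.

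Fix $t_0\in(0,T)$ and let $E=F(x(t_0),\phi(\cdot))$. Write $B_i(\varrho)$ for the closed ball of radius $\varrho$ about the $i$-th zero of $E$. Outside these balls, $|E|\ge c(\varrho)>0$ on the box. Fix $\varrho_1$ so small that the $B_i(\varrho_1)$ are disjoint. We will choose $\varrho_0<\varrho_1/2$, and then $\eta>0$. On a small interval $\mathcal I$ about $t_0$, and for large $n$, the curve $\hat y^n$ satisfies $|\hat y'-E(\hat y)|\le\eta$ in the fast time.

We claim that during $\mathcal I$ the curve cannot go from $B_i(\varrho_0)$ to the outside of $B_i(\varrho_1)$ and back. Suppose it does, and take such an excursion that meets $B_i(\varrho_0)$ only at its ends. Follow it, and whenever it reaches another ball $B_j(\varrho_0)$, pass along a straight segment to the point of its last visit to that ball. Close the result with a segment in $B_i(\varrho_0)$. The closed curve so obtained consists of at most $\#Z(x(t_0))$ segments of length at most $2\varrho_0$, and of arcs on which $|E|\ge c(\varrho_0)$. By \eqref{eq:loop},
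\[
\int_{\rm arcs}\big(|E|^2-C\eta|E|\big)\,d\tau\le C\varrho_0 .
\]
For $\eta$ small compared with $c(\varrho_0)$, this gives $\int_{\rm arcs}|E|^2d\tau\le 2C\varrho_0$. But the first arc crosses $B_i(\varrho_1)\setminus B_i(\varrho_1/2)$ with bounded speed, which contributes a positive amount independent of $\varrho_0$. For small $\varrho_0$ this is a contradiction, and the claim follows.

Thus $\hat y^n$ stays in $B_i(\varrho_1)$ between its first and last visits to $B_i(\varrho_0)$ during $\mathcal I$. Outside the balls $B_i(\varrho_0)$ we have $|\dot y^n|\ge c(\varrho_0)/2$, so by (a) the slow time spent there tends to zero. Pass to a subsequence along which the times of first and last visit converge. Then $\mathcal I$ splits into finitely many intervals, on each of which almost every $\mu_t$ is carried by a single set $\phi(B_i(\varrho_1))$. Since $t_0$ is arbitrary and $\varrho_1$ is arbitrarily small, the support of $\mu_t$ has diameter zero for almost every $t$. \qed

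\section{Nodally attracting intersections of codimension four and higher}\label{sec:four}

Theorem~\ref{thm:three} does not extend to any higher codimension.

\begin{theorem}\label{thm:four}
Let $m\ge4$ and let $\phi$ be an odd regularization function. There is a piecewise constant system in $\R\times\R^m$ with the following properties.
\begin{itemize}
\item[(i)] $\Lambda$ is nodally attracting. There is exactly one canopy point, it is nondegenerate, and its velocity is $0$.
\item[(ii)] The regularization with all $\phi_i=\phi$ realizes a positive velocity, along a hyperbolic attracting periodic orbit.
\item[(iii)] For suitable $\rho_i>0$, the regularization with $\phi_i=\phi(\cdot/\rho_i)$ realizes the velocity $0$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to treat $m=4$, since we can add components $F_i=-u_i$. Extend the indices to $\mathbb Z$ by $u_{i+4}=-u_i$. For $0<\kappa<1$, let $\alpha=u_1u_2$ and
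\begin{equation}\label{eq:ex}
2F_i=(1-u_i)\prod_{j\in\{-1,1,2\}}(1+\kappa u_{i+j})-(1+u_i)\prod_{j\in\{-1,1,2\}}(1-\kappa u_{i+j}).
\end{equation}
These functions are affine in each variable, and $u_iF_i<0$ when $u_i=\pm1$. The origin is a zero, with $D_uF=K-I$, where $(Ku)_i=\kappa(u_{i-1}+u_{i+1}+u_{i+2})$. By Appendix~\ref{app}, all principal minors of $I-K$ are positive.

At any zero of $F$, the numbers $\xi_i=\artanh u_i$ satisfy $\xi_i=\sum_{j\in\{-1,1,2\}}\artanh(\kappa u_{i+j})$. By convexity, $\artanh(\kappa u_i)=\kappa t_i\xi_i$ with $t_i\in[0,1]$. So $(I-K\operatorname{diag}(t))\xi=0$. The determinant of this matrix is affine in each $t_i$, and at the vertices of $[0,1]^4$ it equals $1$ or a principal minor of $I-K$. It is therefore positive, and $\xi=0$. This proves (i).

The theorem of Fisher and Fuller \cite{FF} states that a matrix with positive leading principal minors can be multiplied by a positive diagonal matrix so that all its eigenvalues become positive. Applied to $I-K$, it gives widths $\rho_i$ for which the equilibrium is a hyperbolic sink. This proves (iii).

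Finally, Appendix~\ref{app} shows that for $\phi_i=\phi$ the layer problem has a supercritical Hopf bifurcation at $\kappa=1/\sqrt2$, and that $u_1u_2$ has positive mean on the bifurcating orbits. So (ii) holds for $\kappa$ slightly larger than $1/\sqrt2$.
\end{proof}

Both attractors are hyperbolic. The dependence on the regularization therefore persists under small perturbations of the $2^m$ vector fields.

\section{Conclusion}\label{sec:conc}

At an attracting intersection of codimension two, the adjacent vector fields determine exactly how much information a regularization can add. If $a_1b_2\ge0$ it adds none. Otherwise it selects velocities from the segment $[\Xc,\Xo]$, and every part of this segment is used. The canopy velocity is an endpoint, so oscillations of the layer problem always shift the sliding velocity in the same direction. Under nodal attractivity the canopy remains correct in codimension three, and it can fail from codimension four on.

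We have not addressed what happens at points where $\Lambda$ ceases to be attracting, nor which sink is reached in codimension three when there are several. It would also be interesting to find the range of limit velocities in codimension three without nodal attractivity, and in higher codimension. Proposition~\ref{prop:young} gives an upper bound in all these cases.

\appendix
\section{Calculations for the example in codimension four}\label{app}

In the coordinates $u_1,\dots,u_4$,
\[
K=\kappa\begin{pmatrix}0&1&1&-1\\ 1&0&1&1\\ -1&1&0&1\\ -1&-1&1&0\end{pmatrix}.
\]
For $\zeta^4=-1$, the vector $(\zeta^j)_j$ is an eigenvector with eigenvalue $\kappa(\zeta^{-1}+\zeta+\zeta^2)$. These eigenvectors are orthogonal, and the eigenvalues are $\kappa(\pm\sqrt2\pm\mathrm i)$. The principal minors of $I-K$ of orders one, two and three are $1$, $1\pm\kappa^2$ and $1-\kappa^2$. The determinant is positive because the eigenvalues form two nonreal conjugate pairs.

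Rescale $\hat y$ and time so that $\phi(\sigma)=\sigma+c\sigma^3+O(\sigma^5)$, and write $y$ for $\hat y$. By \eqref{eq:ex}, the layer problem is
\begin{align*}
y_j'={}&\big((K-I)(y+cy^3)\big)_j+\kappa^3y_{j-1}y_{j+1}y_{j+2}\\
&-\kappa^2y_j\,(y_{j-1}y_{j+1}+y_{j-1}y_{j+2}+y_{j+1}y_{j+2})+O(|y|^5),
\end{align*}
where the cube is taken componentwise. Let $\zeta=e^{\mathrm i\pi/4}$. The eigenvalue $\lambda=\sqrt2\kappa-1+\mathrm i\kappa$ and its conjugate cross the imaginary axis transversally at $\kappa=1/\sqrt2$. The other two have real part $-1-\sqrt2\kappa$.

There are no quadratic terms. So on the centre manifold $y_j=z\zeta^j+\bar z\zeta^{-j}+O(|z|^3)$, where $z=\frac14\sum_{j=1}^4\zeta^{-j}y_j$, and the cubic coefficient of the Hopf normal form is the coefficient of $z^2\bar z$ in $z'$. A monomial $y_{j+k}y_{j+l}y_{j+n}$ contributes
\[
\chi(k,l,n)=\zeta^{k+l-n}+\zeta^{k-l+n}+\zeta^{-k+l+n}
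\]
to it. We find
\[
\chi(-1,1,2)=-\mathrm i,\quad \chi(0,-1,1)=1,\quad \chi(0,-1,2)=\zeta-\sqrt2,\quad \chi(0,1,2)=\zeta^3+\sqrt2 .
\]
The coefficient is therefore
\[
3c\lambda-\mathrm i\kappa^3-\kappa^2(1+\mathrm i\sqrt2).
\]
At $\kappa=1/\sqrt2$ its real part is $-1/2$, whatever the value of $c$. By the Hopf bifurcation theorem \cite{Kuz}, a hyperbolic attracting periodic orbit exists for $\kappa$ slightly larger than $1/\sqrt2$. To leading order it is a circle $|z|=\text{const}$ traversed with constant speed. The mean of $u_1u_2$ on it is $2|z|^2\cos(\pi/4)\,(1+o(1))>0$.

\end{document}
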